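\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\widetilde{\C}}
\newcommand{\Cinfc}{\mathcal{C}^\infty_{\mathrm{c}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\G_{\mathrm{c}}}
\newcommand{\Ginf}{\G^\infty}
\newcommand{\GS}{\G_{\Sch}}
\newcommand{\GSinf}{\G^\infty_{\Sch}}
\newcommand{\Gt}{\G_\tau}
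\newcommand{\dual}{\LL(\Gc(\Om),\Ct)}
\newcommand{\dualS}{\LL(\GS(\R^n),\Ct)}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Ell}{\mathrm{Ell}_{\mathrm{sc}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\singsupp}{\operatorname{sing\,supp}}
\newcommand{\lara}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\CH}{\mathrm{CH}}

\begin{document}

\title{\bf Microlocal analysis of arbitrary functionals on a Colombeau algebra: wave front sets and noncharacteristic regularity without a basic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the $\G$- and the $\Ginf$-wave front set of every functional in $\dual$ by means of the Fourier transform, and we prove noncharacteristic regularity in the same generality. Garetto obtained such results for basic functionals. Our characterization discards the frequencies below a slow scale. Her original criterion, which keeps them, is valid for all functionals if and only if all functionals are basic. We show that this assertion is independent of ZFC: it follows from the Open Colouring Axiom together with Martin's Axiom, and it fails under the Continuum Hypothesis.
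\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The dual $\dual$ of the Colombeau algebra of compactly supported generalized functions contains both $\D'(\Om)$ and $\G(\Om)$, and its two-variable version contains the kernels of generalized pseudodifferential operators \cite{G05a,G05b}. Building on the pseudodifferential description of the generalized wave front set in \cite{GH}, Garetto \cite{G06} attached to each $T\in\dual$ two wave front sets, $\WF_\G(T)$ and $\WF_{\Ginf}(T)$. Her main theorem describes them through the decay of $\mF(\phi T)$ in cones, and her final theorem gives the noncharacteristic inclusions
\[
\WF_{\G^*}(PT)\subseteq\WF_{\G^*}(T)\subseteq\WF_{\G^*}(PT)\cup\Ell(p)^{\mathrm c},\qquad \G^*\in\{\G,\Ginf\},
\]
for properly supported operators $P=p(x,D)$ with slow scale symbol. Both theorems assume that $T$ is \emph{basic}, that is, defined by a moderate net of distributions. The subsequent work on Fourier integral operators \cite{GHO,G08} also concentrates on basic functionals, and the recent Hahn--Banach theorem of \cite{KG} concerns maps defined by nets. We know of no earlier result that decides whether this assumption can be removed.

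The purpose of this paper is to settle that question. For every nonempty open set $\Om\subseteq\R^n$ we prove the following.
\begin{itemize}
\item[(a)] The wave front sets of \emph{every} $T\in\dual$ have a Fourier transform characterization, in which only frequencies $|\xi|\ge r_\eps$ are tested, for some slow scale net $(r_\eps)_\eps$ (Theorem \ref{thm_fourier}).
\item[(b)] The noncharacteristic inclusions hold for \emph{every} $T\in\dual$ (Theorem \ref{thm_nonchar}).
\item[(c)] Garetto's criterion in its original form holds for every $T\in\dual$ if and only if every $T\in\dual$ is basic. This is true under $\OCA+\MA$ and false under $\CH$ (Theorem \ref{thm_indep}).
\end{itemize}
Statements (a) and (b), and the equivalence in (c), use only the usual axioms ZFC. By (c), the restriction on the frequencies in (a) cannot be removed in ZFC, and neither can its removal be refuted.

The paper is arranged as follows.

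Section \ref{sec_basic} studies the existence of non-basic functionals. The positive result is a lifting theorem, and its closest relatives are the theorems of De Bondt, Farah and Vignati \cite{DFV} and of De Bondt and Vignati \cite{DV} on maps between reduced products of countable structures and of separable metric spaces. Since $\eps$ ranges over a continuum, the target spaces that occur here are not separable. Subsection \ref{sub_count} treats countable sets of parameters by adapting the colouring arguments of \cite{DFV,Moore}. Subsection \ref{sub_all}, which contains the main new step, passes to the whole interval $(0,1]$. Subsection \ref{sub_CH} constructs a nowhere basic functional under $\CH$. The Continuum Hypothesis was used earlier by Vernaeve \cite{V10} to refute the Hahn--Banach extension property over the generalized numbers.

Section \ref{sec_pseudo} deals with pseudodifferential operators acting on arbitrary functionals. In \cite{G06} the basic structure ensures that smoothing remainders map $T$ to a generalized function. We annihilate these remainders instead, by a cut-off at slow scale frequency. The underlying principle, that $\Ginf$-regularity of a generalized function means the vanishing of its Fourier transform beyond all slow scales, appears in Vernaeve's work \cite{V15}.

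Section \ref{sec_WF} contains the proofs of (a) and (c), and Section \ref{sec_nonchar} that of (b).

\subsection{Notions of duality theory and of set theory}

We use the notation of \cite{G06}. Numbered results of \cite{G06,GV} are quoted from the arXiv versions. For a locally convex space $E$, the module $\G_E$ consists of the moderate nets $(u_\eps)_{\eps\in(0,1]}$ in $E$ modulo the negligible ones. No regularity in $\eps$ is required. In particular $\Ct=\G_\C$ and $\GS(\R^n)=\G_{\Sch(\R^n)}$.

A net in a Fr\'echet space is \emph{slow} if each of its seminorms is $O(\eps^{-\delta})$ as $\eps\to0$, for every $\delta>0$. It is \emph{regular} if it becomes slow after multiplication by some $\eps^N$. The regular nets in $\Sch(\R^n)$ represent $\GSinf(\R^n)$. We write $\Pi$ for the set of \emph{slow scale nets} $r_\eps\ge1$, those with $\sup_{\eps\in(0,1]}\eps\, r_\eps^p<\infty$ for all $p\ge0$.

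A functional $T\in\dual$ is \emph{basic} if $Tu=[(T_\eps u_\eps)_\eps]$ for a net of distributions with the following property: for each $K\Subset\Om$ there are $j,N$ such that $|T_\eps u|\le\eps^{-N}\max_{|\alpha|\le j}\sup|\partial^\alpha u|$ for all $u\in\D_K(\Om)$ and all small $\eps$. The definition on $\G_E$ is analogous. For $\phi\in\Cinfc(\Om)$ we regard $\phi T$ also as an element of $\dualS$. On this space the Fourier transform is defined by $\mF S(u)=S(\mF u)$. The spaces $\GS(\R^n)\subseteq\Gt(\R^n)$ are embedded in $\dualS$ by integration.

The \emph{Open Colouring Axiom} $\OCA$ states the following. If $Z$ is a separable metrizable space and $G\subseteq Z^2$ is open, symmetric and irreflexive, then either $Z$ contains an uncountable set of pairwise $G$-related points, or $Z$ is a countable union of sets that contain no $G$-related pair. \emph{Martin's Axiom} $\MA$ states that in a partial order without uncountable antichains, any $\aleph_1$ dense sets are met by a single filter. The \emph{Continuum Hypothesis} $\CH$ is $2^{\aleph_0}=\aleph_1$. If ZFC is consistent, then so are $\mathrm{ZFC}+\CH$ and $\mathrm{ZFC}+\OCA+\MA$; see \cite{Kunen,Tod}. These axioms are used only where they are mentioned.

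\section{Duality theory: basic and non-basic functionals}
\label{sec_basic}

\subsection{Reduction to finitely many Fourier coefficients}

We call $T\in\dual$ \emph{basic near $x_0$} if $\phi T$ is basic for some $\phi\in\Cinfc(\Om)$ with $\phi(x_0)\neq0$. A functional that is basic near every point is basic. Indeed, take a locally finite partition of unity $(\psi_i)$ with $\supp\psi_i\subseteq\{\phi_i\neq0\}$, where $\phi_iT$ is defined by $(T_{i,\eps})_\eps$. Then $\sum_i(\psi_i/\phi_i)T_{i,\eps}$ defines $T$.

Let $\phi$ be supported in an open cube $Q\subseteq\Om$ of side less than $2\pi$, and let $E$ be the space of smooth $2\pi\Z^n$-periodic functions. Then $T^\circ(u)=T(\phi u)$ is a continuous functional on $\G_E$. If $\chi\in\Cinfc(Q)$ equals $1$ on $\supp\phi$, then $\phi T(u)$ is the value of $T^\circ$ on the periodization of $\chi u$. Hence $\phi T$ is basic whenever $T^\circ$ is.

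Until the end of Subsection \ref{sub_all} we therefore fix $T\in\LL(\G_E,\Ct)$. We identify $u\in E$ with its Fourier coefficients $(u(k))_{k\in\Z^n}$ and write
\[
\|u\|_m=\sum_k\lara{k}^m|u(k)|,\qquad t\cdot u=\sum_k t(k)u(k).
\]
The $k$-th unit vector is denoted by $\delta_k$. By continuity \cite[Proposition 1.7]{GV} there are $m,N\in\N$ such that, for all $u$, all representatives and all $q$,
\begin{equation}\label{cont}
|(Tu)_\eps|\le\eps^{-N}\|u_\eps\|_m+\eps^q\qquad\text{for small }\eps.
\end{equation}
An asymptotic estimate is said to hold \emph{on} $Y\subseteq(0,1]$ if it holds as $\eps\to0$ within $Y$. From \eqref{cont} we obtain \emph{locality}: if $u_\eps=v_\eps$ for $\eps\in Y$, then $(Tu)_\eps-(Tv)_\eps$ is negligible on $Y$.

Let $I_\nu=(2^{-\nu-1},2^{-\nu}]$ for $\nu\in\N$, and define $\nu(\eps)$ by $\eps\in I_{\nu(\eps)}$. For an integer $r\ge1$ put
\[
F_\nu=\{k\in\Z^n:\max_i|k_i|\le2^{r\nu}\},\qquad\text{so that}\qquad |F_{\nu(\eps)}|\le3^n\eps^{-rn}.
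\]
Let $B_\nu$ be the countable set of all $v\in E$ supported in $F_\nu$ whose entries lie in $\Q+i\Q$ and have modulus at most $1$. We give $X=\prod_\nu B_\nu$ the product of the discrete topologies, which makes it a Polish space. A superscript $r$ is added to these objects when necessary. For $f\in X$ we fix a representative $\eps\mapsto\tau f(\eps)$ of $T([(f_{\nu(\eps)})_\eps])$ that is bounded on every interval $[\eta,1]$.

\begin{definition}
Let $Y\subseteq(0,1]$. A \emph{representative of $T$ on $Y$} is a net $t_\eps:\Z^n\to\C$ such that
\begin{equation}\label{bound}
|t_\eps(k)|\le\eps^{-N-1}\lara{k}^m\qquad\text{for all $\eps$ and $k$},
\end{equation}
and $(Tu)_\eps-t_\eps\cdot u_\eps$ is negligible on $Y$ for every $u\in\G_E$. An \emph{$r$-approximation of $T$ on $Y$} is a net $a_\eps:\Z^n\to\C$ such that $\tau f(\eps)-a_\eps\cdot f_{\nu(\eps)}=O(\eps^r)$ on $Y$ for every $f\in X^r$.
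\end{definition}

Clearly $T$ is basic if it has a representative on $(0,1]$.

\begin{lemma}\label{lem_approx}
If $T$ has an $r$-approximation on $Y$ for every $r$, then it has a representative on $Y$.
\end{lemma}

\begin{proof}
Let $a^r$ be an $r$-approximation. An estimate $O(\eps^r)$ holds on $Y$ as soon as it holds along every sequence $\eps_j\in Y$ with $\nu(\eps_j)$ strictly increasing. Along such a sequence, any net $u_\eps\in B^r_{\nu(\eps)}$ coincides with an element of $X^r$. By locality,
\begin{equation}\label{approx}
(Tu)_\eps-a^r_\eps\cdot u_\eps=O(\eps^r)\ \text{ on $Y$}\qquad\text{whenever } u_\eps\in B^r_{\nu(\eps)}.
\end{equation}
Apply \eqref{approx} and \eqref{cont} to nets $u_\eps=\delta_{k_\eps}$, where $k_\eps$ maximizes the quantity to be estimated. This yields numbers $\eta_s\downarrow0$ such that, for $\eps\in Y\cap(0,\eta_s]$,
\[
|a^s_\eps(k)|\le\eps^{-N-1}\lara{k}^m\quad(k\in F^s_{\nu(\eps)}),\qquad
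|a^s_\eps(k)-a^r_\eps(k)|\le\eps^{r-1}\quad(r\le s,\ k\in F^r_{\nu(\eps)}).
\]
Put $t_\eps(k)=a^s_\eps(k)$ if $\eps\in Y\cap(\eta_{s+1},\eta_s]$ and $k\in F^s_{\nu(\eps)}$, and $t_\eps(k)=0$ in all other cases. Then \eqref{bound} holds. For $u_\eps\in B^r_{\nu(\eps)}$ and every $s\ge r$ we get
\[
(Tu)_\eps-t_\eps\cdot u_\eps=O(\eps^s)+O(\eps^{s-1-rn})\quad\text{on }Y,
\]
so this difference is negligible on $Y$.

The $\Ct$-multiples of such $u$, with $r$ arbitrary, are dense in $\G_E$. Indeed, truncating a moderate net $(u_\eps)_\eps$ to $F^r_{\nu(\eps)}$ causes an error of at most $(2\eps)^r\|u_\eps\|_{l+1}$ in the norm $\|\cdot\|_l$. A power of $\eps$ makes the entries bounded by $1$, and rational approximation causes only a negligible error. The conclusion follows from \eqref{cont} and \eqref{bound}.
\end{proof}

\subsection{Countable sets of parameters}
\label{sub_count}

The graph in Step 1 below combines Moore's device of adjoining a branch to each vertex \cite{Moore} with the counting of conflicts that underlies the axiom $\OCA^\#$ of \cite{DFV}.

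\begin{proposition}\label{prop_count}
Assume $\OCA$. Then $T$ has a representative on every countable set $Y\subseteq(0,1]$.
\end{proposition}

\begin{proof}
Fix $r$ and put $q=r+rn$. By Lemma \ref{lem_approx} it suffices to find an $r$-approximation on $Y$. For $f,g\in X$ let
\[
C(f,g)=\{\nu:\ f_\nu=g_\nu\text{ and }|\tau f(\eps)-\tau g(\eps)|>\eps^q\text{ for some }\eps\in Y\cap I_\nu\}.
\]
This set is finite by locality. Let $\mathcal T$ be the separable metrizable topology induced on $X$ by the map $f\mapsto(f,\tau f|_Y)\in X\times\C^Y$. For each $\nu$, the condition $\nu\in C(f,g)$ is $\mathcal T$-open in $(f,g)$. Baire category in $X$ will always refer to the original product topology.

\smallskip
\emph{Step 1: there is a nonmeagre set $W\subseteq X$ on which $|C(f,g)|$ is bounded.}

Let $\Sigma$ be the Polish space of sequences $\sigma=(b_i,S_i)_{i\in\N}$ with $b_i\in\{0,1\}$, $S_i\subseteq\N$ and $|S_i|=2^{i+1}$. Call $(f,\sigma)$ and $(g,\sigma')$ related if $\sigma\ne\sigma'$ and, at the first index $i$ where they differ,
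\[
S_i=S_i'\subseteq C(f,g).
\]
In that case $b_i\ne b_i'$. This relation on $(X,\mathcal T)\times\Sigma$ is open, symmetric and irreflexive.

Suppose that $H$ is an uncountable set of pairwise related points. All members of $H$ with $(b_0,\dots,b_{i-1})=s$ have the same $S_i$, which we denote by $S(s)$. Call $s$ a \emph{node} if both values of $b_i$ occur among these members. For a node $s$, each member with $b_i=0$ is related to each member with $b_i=1$. Hence all of them have the same components $f_\nu$ for $\nu\in S(s)$.

There are fewer than $2^{i+1}$ nodes of length at most $i$, so we can choose pairwise distinct numbers $\mu(s)\in S(s)$. Take $h\in X$ such that $h_{\mu(s)}$ is the common component just described, for every node $s$. By locality, for each $(f,\sigma)\in H$ there is $l$ such that
\[
|\tau f(\eps)-\tau h(\eps)|\le\eps^q/2\qquad\text{if }\nu(\eps)\ge l\text{ and }f_{\nu(\eps)}=h_{\nu(\eps)}.
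\]
Infinitely many members of $H$ share the same $l$. Among them there are pairs that separate at arbitrarily long nodes. So some pair $(f,\sigma),(g,\sigma')$ of them separates at a node $s$ with $\mu(s)\ge l$. Then $\mu(s)\in C(f,g)$ and $f_{\mu(s)}=g_{\mu(s)}=h_{\mu(s)}$, which contradicts the triangle inequality.

By $\OCA$, therefore, $X\times\Sigma=\bigcup_jZ_j$, where no $Z_j$ contains a related pair. By Baire's theorem in $\Sigma$, for each $f\in X$ there are $j$ and a finite sequence $\varsigma$ such that $\{\sigma:(f,\sigma)\in Z_j\}$ is dense in the set of extensions of $\varsigma$. One pair $(j,\varsigma)$ serves for all $f$ in a nonmeagre set $W$. Let $i$ be the length of $\varsigma$, and let $f,g\in W$. If $C(f,g)$ contained a set $S$ with $2^{i+1}$ elements, then $Z_j$ would contain points $(f,\sigma)$ and $(g,\sigma')$ in which $\varsigma$ is followed by $(0,S)$ and by $(1,S)$ respectively. These points are related, which is impossible. Thus $|C(f,g)|<2^{i+1}$.

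\smallskip
\emph{Step 2: there are maps $\Phi_\eps:B_{\nu(\eps)}\to\C$ such that, for every $f\in X$,}
\begin{equation}\label{product}
|\tau f(\eps)-\Phi_\eps(f_{\nu(\eps)})|\le2\eps^q\qquad\text{for small }\eps\in Y.
\end{equation}
Remove from $W$ all members of a countable base of $\mathcal T$ that meet $W$ in a meagre set. After this, every nonempty relatively $\mathcal T$-open subset of $W$ is nonmeagre. Choose $f^*,g^*\in W$ with $|C(f^*,g^*)|$ maximal. They have relative $\mathcal T$-neighbourhoods $W_1,W_2\subseteq W$ such that $C(f,g)\supseteq C(f^*,g^*)$ on $W_1\times W_2$. By maximality, equality holds.

The set $W_2$ is dense in some nonempty open subset of $X$. Hence there is $l$, larger than every element of $C(f^*,g^*)$, such that for all $\nu\ge l$ and $v\in B_\nu$ some $g^{\nu,v}\in W_2$ has $\nu$-th component $v$. Put $\Phi_\eps(v)=\tau g^{\nu(\eps),v}(\eps)$ if $\nu(\eps)\ge l$, and $\Phi_\eps=0$ otherwise. Then
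\[
|\tau g(\eps)-\Phi_\eps(g_{\nu(\eps)})|\le\eps^q\qquad(g\in W_1,\ \eps\in Y,\ \nu(\eps)\ge l).
\]
Suppose that, for some $f\in X$, the inequality in \eqref{product} fails at a point of $Y\cap I_\nu$ for every $\nu$ in an infinite set $A$. The set of $g$ with $g_\nu=f_\nu$ for infinitely many $\nu\in A$ is a dense $G_\delta$, so it contains some $g\in W_1$. For this $g$ the set $C(f,g)$ is infinite, a contradiction.

\smallskip
\emph{Step 3: linearization.}

We claim that for all small $\eps\in Y$,
\begin{equation}\label{additive}
|\Phi_\eps(v+c\delta_k)-\Phi_\eps(v)-c\,\Phi_\eps(\delta_k)|\le7\eps^q
\end{equation}
whenever $v\in B_{\nu(\eps)}$, $k\in F_{\nu(\eps)}$, $v(k)=0$, $c\in\Q+i\Q$ and $|c|\le1$. Otherwise there are violations $(\eps_j,v_j,k_j,c_j)$ with $\nu_j=\nu(\eps_j)$ strictly increasing. Let $f,g,h\in X$ have the components $v_j+c_j\delta_{k_j}$, $v_j$, $\delta_{k_j}$ at $\nu_j$, and $0$ elsewhere. By $\Ct$-linearity,
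\[
\tau f(\eps_j)-\tau g(\eps_j)-c_j\tau h(\eps_j)=o(\eps_j^q).
\]
Together with \eqref{product}, this contradicts the choice of the violations.

We also have $|\Phi_\eps(0)|\le3\eps^q$ for small $\eps\in Y$. Put $a_\eps(k)=\Phi_\eps(\delta_k)$ for $k\in F_{\nu(\eps)}$, and $a_\eps(k)=0$ otherwise. Adding one coordinate at a time in \eqref{additive} gives
\[
|\Phi_\eps(v)-a_\eps\cdot v|\le(7|F_{\nu(\eps)}|+3)\eps^q=O(\eps^r)
\]
on $Y$, uniformly in $v\in B_{\nu(\eps)}$. By \eqref{product}, $a$ is an $r$-approximation on $Y$.
\end{proof}

\subsection{From countable sets to the whole interval}
\label{sub_all}

In this subsection we suppose that $T$ has a representative $t^Y$ on every countable set $Y\subseteq(0,1]$. We fix $r$ and put $q=r+rn$. For countable sets $Y\subseteq Y'$ and $f\in X$ define
\begin{align*}
p_Y(f)&=\sup_{\eps\in Y}\eps^{-q}\,|\tau f(\eps)-t^Y_\eps\cdot f_{\nu(\eps)}|,\\
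d(Y,Y')&=\sup_{\eps\in Y}\eps^{-q}\max_{k\in F_{\nu(\eps)}}|t^Y_\eps(k)-t^{Y'}_\eps(k)|.
\end{align*}
Both numbers are finite. The differences are bounded for $\eps\ge\eta>0$, and they are negligible on $Y$; for the second one, test on $\delta_{k_\eps}$ with $k_\eps$ a maximizer.

\begin{lemma}\label{lem_MA}
Assume $\MA$, and let $(Y_\alpha)_{\alpha<\omega_1}$ be an increasing family of countable subsets of $(0,1]$. There are an uncountable set $A\subseteq\omega_1$ and $L\in\N$ such that $d(Y_\alpha,Y_\beta)\le L$ for all $\alpha<\beta$ in $A$.
\end{lemma}

\begin{proof}
Suppose not. Write $t^\alpha=t^{Y_\alpha}$ and $d(\alpha,\beta)=d(\beta,\alpha)=d(Y_\alpha,Y_\beta)$ for $\alpha\le\beta$. Note that
\[
d(\alpha,\beta)\le d(\alpha,\gamma)+d(\beta,\gamma)\qquad\text{if }\alpha,\beta<\gamma.
\]

\emph{Claim. If $G_\xi$, $\xi<\omega_1$, are pairwise disjoint finite subsets of $\omega_1$ and $L>0$, then there are $\xi\ne\zeta$ with $d(\alpha,\beta)>L$ for all $\alpha\in G_\xi$ and $\beta\in G_\zeta$.}

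We use the ultrafilter argument of \cite{BMR}. We may assume that $G_\xi=\{\alpha^1_\xi,\dots,\alpha^s_\xi\}$ with $s\ge1$ fixed. Let $\mathcal U$ be an ultrafilter on $\omega_1$ all of whose members are uncountable. If the claim fails, then for each $\xi$ there are $i,j$ with
\[
\{\zeta:d(\alpha^i_\xi,\alpha^j_\zeta)\le L\}\in\mathcal U.
\]
The same pair $(i,j)$ works for uncountably many $\xi$. For two such indices $\xi,\xi'$, choose $\zeta$ in both of the corresponding sets with $\alpha^j_\zeta>\alpha^i_\xi,\alpha^i_{\xi'}$. Then $d(\alpha^i_\xi,\alpha^i_{\xi'})\le2L$. So $d$ is bounded on an uncountable set, contrary to our assumption. This proves the claim.

Let $\mathbb P$ be the set of pairs $(w,c)$, ordered by extension, where $w\in\prod_{\nu<l}B_\nu$ for some $l$, and $c$ is a finite partial function from $\N\times\omega_1$ to $\N$. We require that whenever $\alpha<\beta$ and $c(j,\alpha)=c(j,\beta)$,
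\begin{equation}\label{detect}
|(t^\alpha_\eps-t^\beta_\eps)\cdot w_{\nu(\eps)}|>j\eps^q\qquad\text{for some $\eps\in Y_\alpha$ with $\nu(\eps)<l$}.
\end{equation}

We show that $\mathbb P$ has no uncountable antichain. Consider $\aleph_1$ conditions $(w_\xi,c_\xi)$. By the $\Delta$-system lemma \cite{Kunen} and countability, we may assume the following:
\begin{itemize}
\item[-] all $w_\xi$ equal one sequence $w$, of length $l$;
\item[-] the ordinals occurring in the domain of $c_\xi$ form a disjoint union $R\cup G_\xi$, where the $G_\xi$ are pairwise disjoint and have at most $s$ elements, with $s\ge1$;
\item[-] all $c_\xi$ have the same restriction to $\N\times R$, and all their first arguments are at most some $J\ge1$.
\end{itemize}
By \eqref{bound} there is $L\ge2sJ$ such that $|t^\alpha_\eps(k)-t^\beta_\eps(k)|\le L\eps^q$ for all $\alpha,\beta$ whenever $\nu(\eps)<l$ and $k\in F_{\nu(\eps)}$. Take $\xi,\zeta$ as in the claim. For each $(\alpha,\beta)\in G_\xi\times G_\zeta$ choose $\eps\in Y_{\min(\alpha,\beta)}$ and $k\in F_{\nu(\eps)}$ with
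\[
|t^\alpha_\eps(k)-t^\beta_\eps(k)|>L\eps^q.
\]
Necessarily $\nu(\eps)\ge l$.

Let $v$ be uniformly distributed in the unit polydisc of $\C^{F_{\nu(\eps)}}$. Conditioning on the coordinates other than $v(k)$ shows that the event $|(t^\alpha_\eps-t^\beta_\eps)\cdot v|\le J\eps^q$ has probability at most $(J/L)^2\le1/(4s^2)$. At most $s^2$ pairs have their chosen $\eps$ in a given $I_\nu$. Hence one vector $v$ avoids all the corresponding events, and by density it can be taken in $B_\nu$. Extend $w$ by these vectors, and by zeros at the unused places. The resulting sequence, together with $c_\xi\cup c_\zeta$, satisfies \eqref{detect}. So the two conditions are compatible.

It is dense in $\mathbb P$ to make $w$ longer than a given length. It is also dense to put a given $(j,\alpha)$ into the domain of $c$, since an unused value can be assigned to it. Thus $\MA$ yields $f\in X$ and $c:\N\times\omega_1\to\N$ that satisfy \eqref{detect} with $f$ in place of $w$ and $l=\infty$. For some $j$ we have $p_{Y_\alpha}(f)\le j/2$ for uncountably many $\alpha$. Two of these ordinals, $\alpha<\beta$, satisfy $c(j,\alpha)=c(j,\beta)$. But then $|(t^\alpha_\eps-t^\beta_\eps)\cdot f_{\nu(\eps)}|\le j\eps^q$ for all $\eps\in Y_\alpha$, contradicting \eqref{detect}.
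\end{proof}

The lemma controls only $\aleph_1$ parameters, whereas $(0,1]$ has more under $\MA$. The next argument closes this gap. It exploits the fact that a candidate approximation can be read off from countably many of the functions $\tau f$.

\begin{proposition}\label{prop_all}
Assume $\MA$. If $T$ has a representative on every countable set, then it has a representative on $(0,1]$.
\end{proposition}

\begin{proof}
Say that a net $a=(a_\eps)_\eps$ \emph{fits} a countable set $Y$ if
\[
\max_{k\in F_{\nu(\eps)}}|a_\eps(k)-t^Y_\eps(k)|=O(\eps^q)\quad\text{on }Y.
\]
Since $d$ is finite, such a net also fits every subset of $Y$. A net that fits all countable sets is an $r$-approximation along every sequence, and hence on $(0,1]$. As $r$ is arbitrary, Lemma \ref{lem_approx} reduces the proof to finding such a net. Suppose that there is none, and choose for each $a$ a countable set $Z(a)$ that it does not fit.

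Let $X_0=\prod_\nu\{\delta_k:k\in F_\nu\}$, a compact subset of $X$. Topological notions now refer to $X_0$. If $D\subseteq X_0$ is somewhere dense, then for all large $\nu$ and all $k\in F_\nu$ we can fix $g^{\nu,k}\in D$ with $\nu$-th component $\delta_k$. Put $a^D_\eps(k)=\tau g^{\nu(\eps),k}(\eps)$ where this is defined, and $a^D_\eps(k)=0$ elsewhere.

We construct points $f^\alpha\in X_0$ and increasing countable sets $Y_\alpha$, for $\alpha<\omega_1$, by recursion. At stage $\alpha$ consider the countably many sets
\[
D(\beta,\gamma,j)=\{f^\xi:\ \xi<\beta,\ p_{Y_\gamma}(f^\xi)\le j\},\qquad\beta,\gamma<\alpha,\ j\in\N.
\]
By Baire's theorem, choose $f^\alpha$ outside the closures of those that are nowhere dense. Let $Y_\alpha$ contain all earlier $Y_\gamma$, and also $Z(a^D)$ for each set $D$ in this list that is somewhere dense.

Take $A$ and $L$ from Lemma \ref{lem_MA}. For $\eps\in\bigcup_\alpha Y_\alpha$ put $t^*_\eps=t^{Y_\alpha}_\eps$, where $\alpha$ is the least element of $A$ with $\eps\in Y_\alpha$. For $f\in X_0$ and $\alpha\in A$ let
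\[
p^*_\alpha(f)=\sup_{\eps\in Y_\alpha}\eps^{-q}|\tau f(\eps)-t^*_\eps\cdot f_{\nu(\eps)}|.
\]
By the choice of $A$ and $L$,
\begin{equation}\label{compare}
|p^*_\alpha(f)-p_{Y_\alpha}(f)|\le L.
\end{equation}
The real numbers $p^*_\alpha(f)$ are nondecreasing in $\alpha\in A$. Since $A$ has order type $\omega_1$, they are eventually equal to a finite number $p^*(f)$.

Put $M_j=\{f^\xi:\xi<\omega_1,\ p^*(f^\xi)\le j\}$. We now make three choices.
\begin{itemize}
\item[-] By separability, choose $\beta<\omega_1$ such that $M_j\cap\{f^\xi:\xi<\beta\}$ is dense in $M_j$ for every $j$.
\item[-] Choose $\gamma\in A$ such that $p^*_\gamma(f^\xi)=p^*(f^\xi)$ for all $\xi<\beta$.
\item[-] Choose $\alpha\in A$ above $\beta$ and $\gamma$, and an integer $j\ge p^*(f^\alpha)$.
\end{itemize}
By \eqref{compare}, the set $D=D(\beta,\gamma,j+L)$ contains $M_j\cap\{f^\xi:\xi<\beta\}$. Hence $f^\alpha\in\overline D$. By the choice of $f^\alpha$, the set $D$ is somewhere dense, and so $Z(a^D)\subseteq Y_\alpha$.

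On the other hand, every $g\in D$ satisfies $p^*(g)=p^*_\gamma(g)\le j+2L$, and therefore $p_{Y_\alpha}(g)\le j+3L$. Applied to the points $g^{\nu,k}$, this gives
\[
|a^D_\eps(k)-t^{Y_\alpha}_\eps(k)|\le(j+3L)\eps^q\qquad(k\in F_{\nu(\eps)})
\]
for small $\eps\in Y_\alpha$. Thus $a^D$ fits $Y_\alpha$, and hence $Z(a^D)$. This is a contradiction.
\end{proof}

Propositions \ref{prop_count} and \ref{prop_all}, together with the reduction to periodic functions, prove the following theorem.

\begin{theorem}\label{thm_basic}
Assume $\OCA$ and $\MA$. Then every functional in $\dual$ is basic.
\end{theorem}

We do not know whether $\OCA$ alone suffices.

\subsection{A functional that is nowhere basic}
\label{sub_CH}

The next lemma is a transfinite construction of the kind used for Hausdorff gaps. Let $V=\prod_{\nu\ge1}\C^\nu$, where each factor has its Euclidean norm and inner product.

\begin{lemma}\label{lem_CH}
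Assume $\CH$. There is a map $\Lambda$ from $V$ to the complex sequences modulo eventual equality that is linear over the ring of complex sequences and has the following properties.
\begin{itemize}
\item[(i)] For every $v\in V$, $|(\Lambda v)_\nu|\le\nu|v_\nu|$ for large $\nu$.
\item[(ii)] For every $t\in V$ there is $w\in V$ such that $|w_\nu|=1$, $(w_\nu|t_\nu)=0$ and $(\Lambda w)_\nu=1$ for large $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Enumerate $V=\{t^\alpha:\alpha<\omega_1\}$. We construct subspaces $H^\alpha_\nu\subseteq\C^\nu$ and linear forms $\lambda^\alpha_\nu$ on them such that $\dim H^\alpha_\nu+\|\lambda^\alpha_\nu\|=o(\nu)$ and, for each $\beta<\alpha$, the form $\lambda^\alpha_\nu$ extends $\lambda^\beta_\nu$ for large $\nu$.

At stage $0$ start from the zero subspaces. At stage $\alpha>0$ choose a nondecreasing sequence $(\beta_i)_{i\ge1}$ that is cofinal in $\{\beta:\beta<\alpha\}$. Choose $\nu_1<\nu_2<\cdots$ such that for $\nu\ge\nu_i$ the form $\lambda^{\beta_i}_\nu$ extends $\lambda^{\beta_j}_\nu$ for all $j\le i$, and
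\[
\dim H^{\beta_i}_\nu+\|\lambda^{\beta_i}_\nu\|\le\nu/i.
\]
Start from $\lambda^{\beta_i}_\nu$ when $\nu_i\le\nu<\nu_{i+1}$, and from the zero subspace when $\nu<\nu_1$.

In either case, first add $t^\alpha_\nu$ to the domain, extending the form without increasing its norm. For large $\nu$ the enlarged domain is still a proper subspace. Add a unit vector $w^\alpha_\nu$ orthogonal to it, and give this vector the value $1$. The dimension has grown by at most $2$ and the norm by at most $1$. This completes stage $\alpha$.

Define $(\Lambda v)_\nu=\lambda^\alpha_\nu(v_\nu)$, where $\alpha$ is any ordinal with $v_\nu\in H^\alpha_\nu$ for large $\nu$. Such an $\alpha$ exists, and the result does not depend on it. Linearity and (i) are immediate. For $t=t^\alpha$, property (ii) holds with $w=w^\alpha$.
\end{proof}

Let $g_j(x)=(x_1+ix_2)^j$ if $n\ge2$, and $g_j(x)=x^j$ if $n=1$. These functions are linearly independent on every nonempty open set. Let $(U_i)_{i\ge1}$ be a base of $\Om$ consisting of balls with closure in $\Om$. For all $i,\nu$ there are $\psi_{i,\nu,j}\in\Cinfc(U_i)$ such that
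\[
\int g_l\,\psi_{i,\nu,j}\,dx=\delta_{jl}\qquad(1\le j,l\le\nu).
\]
Choose $\eps_\nu\downarrow0$ so fast that $\log(1/\eps_\nu)$ exceeds $\nu$, $\sup_{|x|\le\nu}|\partial^\alpha g_j|$ and $\sup|\partial^\alpha\psi_{i,\nu,j}|$ for all $i,j,|\alpha|\le\nu$. For $u\in\Gc(\Om)$, represented by a net supported in a fixed compact set, put
\begin{equation}\label{T0}
v_\nu=\Bigl(\int g_j\,u_{\eps_\nu}\,dx\Bigr)_{1\le j\le\nu},\qquad
(T_0u)_\eps=\begin{cases}(\Lambda v)_\nu&\text{if }\eps=\eps_\nu,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop_T0}
Assume $\CH$. Formula \eqref{T0} defines a functional $T_0\in\dual$, and $\Delta T_0=0$ if $n\ge2$. For no $i$ is there a net of linear forms $T_\eps$ such that $T_0u=[(T_\eps u_\eps)_\eps]$ for all slow nets in $\D_{\overline{U_i}}(\Om)$. In particular, $T_0$ is not basic near any point.
\end{proposition}

\begin{proof}
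Lemma \ref{lem_CH}(i) and the choice of $\eps_\nu$ give $|(T_0u)_\eps|\le\eps^{-1}\sup|u_\eps|$ for small $\eps$. Hence $T_0$ is well defined and continuous. It is $\Ct$-linear by the linearity of $\Lambda$. For $n\ge2$ the functions $g_j$ are harmonic, so $\Delta T_0=0$.

Given linear forms $T_\eps$, let $t_\nu$ be the complex conjugate of $(T_{\eps_\nu}\psi_{i,\nu,j})_{j\le\nu}$, and take $w$ from Lemma \ref{lem_CH}(ii). Put $u_{\eps_\nu}=\sum_jw_\nu(j)\psi_{i,\nu,j}$, and $u_\eps=0$ for all other $\eps$. This net is slow. For large $\nu$ we have $(T_0u)_{\eps_\nu}=1$, whereas $T_{\eps_\nu}u_{\eps_\nu}=(w_\nu|t_\nu)=0$.
\end{proof}

\section{Slow nets of pseudodifferential operators acting on $\dualS$}
\label{sec_pseudo}

Let $S^m$ be the space of symbols on $\R^n\times\R^n$ with the global seminorms
\[
|a|^{(m)}_j=\max_{|\alpha+\beta|\le j}\ \sup_{x,\xi}\lara{\xi}^{|\alpha|-m}|\partial^\alpha_\xi\partial^\beta_xa(x,\xi)|.
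\]
We use the following facts from the classical calculus \cite[Section 18.1]{Hor}. The maps $(a,u)\mapsto a(x,D)u$ and $(a,u)\mapsto{}^ta(x,D)u$ are continuous from $S^m\times\Sch$ to $\Sch$. Moreover $a(x,D)b(x,D)=(a\sharp b)(x,D)$, and for every $J\ge0$ the bilinear map
\begin{equation}\label{calculus}
S^m\times S^{m'}\to S^{m+m'-J},\qquad(a,b)\mapsto a\sharp b-\sum_{|\alpha|<J}\frac1{\alpha!}\,\partial_\xi^\alpha a\,D_x^\alpha b
\end{equation}
is continuous.

In this section a net in $S^m$ is only required to belong to $S^m$ for small $\eps$. Continuous bilinear maps preserve slow nets. A moderate net of symbols acts on $\dualS$ by $a(x,D)S(u)=S({}^ta(x,D)u)$. This action preserves $\GS(\R^n)$, and it preserves $\GSinf(\R^n)$ if the net is regular. Negligible nets act as zero.

Fix a smooth function $\theta$ on $\R^n$ with $\theta(\xi)=0$ for $|\xi|\le1$ and $\theta(\xi)=1$ for $|\xi|\ge2$. For $\rho\ge1$ and $l\ge0$, each seminorm of $\theta(\cdot/\rho)$ in $S^l$ is $O(\rho^{-l})$, and each seminorm of $1-\theta(\cdot/\rho)$ in $S^{-l}$ is $O(\rho^l)$. For $r\in\Pi$ we write $\theta_r$ for the net $\theta(\xi/r_\eps)$.

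\begin{lemma}\label{lem_kill}
Let $R$ be a net that is slow in $S^{-l}$ for every $l$, and let $w$ be a regular net in $\Sch(\R^n)$. There is $r\in\Pi$ such that $\theta_r\sharp R$ is negligible in $S^0$ and $\theta_rw$ is negligible in $\Sch(\R^n)$.
\end{lemma}

\begin{proof}
Let $p_j(u)=\max_{|\alpha|\le j}\sup\lara{\xi}^j|\partial^\alpha u(\xi)|$. We use the continuity of $\sharp:S^j\times S^{-j}\to S^0$ and the estimate $p_j(\theta(\cdot/\rho)u)\le C_j\rho^{-j}p_{2j}(u)$. They give $N$ and numbers $\eta_j\downarrow0$ such that
\[
|\theta(\cdot/\rho)\sharp R_\eps|^{(0)}_j+p_j(\theta(\cdot/\rho)w_\eps)\le\rho^{-j}\eps^{-N}\qquad(\rho\ge1,\ \eps\le\eta_j,\ j\ge1).
\]
Put $r_\eps=\eps^{-1/\sqrt j}$ on $(\eta_{j+1},\eta_j]$, and $r_\eps=1$ for $\eps>\eta_1$. Then $r\in\Pi$. With $\rho=r_\eps$, the right-hand side equals $\eps^{\sqrt j-N}$ on $(\eta_{j+1},\eta_j]$. Since the seminorms increase with $j$, both nets are negligible.
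\end{proof}

Let $U\subseteq\R^n$ be open and let $\Ga\subseteq\R^n\setminus0$ be an open cone. A slow net $a$ in $S^m$ is \emph{elliptic on $U\times\Ga$} if there are $\rho,s\in\Pi$ such that
\begin{equation}\label{elliptic}
|a_\eps(x,\xi)|\ge s_\eps^{-1}\lara{\xi}^m\qquad(x\in U,\ \xi\in\Ga,\ |\xi|\ge\rho_\eps).
\end{equation}

\begin{proposition}\label{prop_divide}
Let $a$ be a slow net in $S^m$ that is elliptic on $U\times\Ga$. Let $q=q(\xi)\in S^0$ be supported in a cone $\Ga'\subseteq\Ga$ that is closed in $\R^n\setminus0$. Let $d$ be a regular net in $S^{m'}$ supported in $K\times\R^n$, where $K\Subset U$. Finally, let $S\in\dualS$ be arbitrary.
\begin{itemize}
\item[(i)] If $a(x,D)S\in\GS(\R^n)$, then $\theta_r(D)q(D)d(x,D)S\in\GS(\R^n)$ for some $r\in\Pi$.
\item[(ii)] If $a(x,D)S\in\GSinf(\R^n)$, then $\theta_r(D)q(D)d(x,D)S=0$ for some $r\in\Pi$.
\end{itemize}
\end{proposition}

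\begin{proof}
After multiplication by a power of $\eps$ we may assume that $d$ is slow. We first carry out the usual microlocal parametrix construction. Let $\mathcal B^l$ be the set of slow nets in $S^l$ supported in $K\times\Ga'$. For $b\in\mathcal B^l$, the quotient rule and \eqref{elliptic} show that $c=\theta_\rho b/a$, extended by zero, belongs to $\mathcal B^{l-m}$. The net $b-ca=(1-\theta_\rho)b$ is slow of every order. By \eqref{calculus}, for any $J$, the difference $b-c\sharp a$ is therefore the sum of an element of $\mathcal B^{l-1}$ and a slow net in $S^{l-J}$.

Again by \eqref{calculus}, $q\sharp d$ is the sum of an element of $\mathcal B^{m'}$ and a slow net in $S^{m'-J}$. After $J$ steps we obtain
\[
q\sharp d=c^J\sharp a+R^J,\qquad c^J\text{ slow in }S^{m'-m},\quad R^J\text{ slow in }S^{m'-J}.
\]
Choose $\eta_J\downarrow0$ such that
\[
|c^J_\eps|^{(m'-m)}_J+|R^J_\eps|^{(m'-J)}_J\le\eps^{-1/J}\qquad(\eps\le\eta_J),
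\]
and put $c_\eps=c^J_\eps$ and $R_\eps=R^J_\eps$ on $(\eta_{J+1},\eta_J]$. Then $c$ is slow in $S^{m'-m}$, $R$ is slow in every $S^{-l}$, and $q\sharp d=c\sharp a+R$.

Let $v=c(x,D)a(x,D)S$, which belongs to $\GS(\R^n)$. For every $r\in\Pi$,
\[
\theta_r(D)q(D)d(x,D)S=\theta_r(D)v+(\theta_r\sharp R)(x,D)S.
\]
By Lemma \ref{lem_kill} the last term vanishes for a suitable $r$. This proves (i). In case (ii) we have $v\in\GSinf(\R^n)$, and applying the lemma with $w=\mF v$ makes both terms vanish.
\end{proof}

\section{The $\G$- and $\Ginf$-wave front sets of an arbitrary functional}
\label{sec_WF}

We recall the definitions from \cite{GH,G06}. All symbols are of type $(1,0)$. A \emph{slow scale symbol} on $\Om\times\R^n$ has a representative whose seminorms over each $K\Subset\Om$ are bounded, for all $\eps\in(0,1]$, by constant multiples of one net in $\Pi$. A \emph{regular symbol} has seminorms $O(\eps^{-N})$ over $K$, with $N$ depending only on $K$. For a slow scale symbol $a$ of order $m$, the set $\Ell(a)$ consists of the points of $T^*\Om\setminus0$ that have a conic neighbourhood $U\times\Ga$ on which some representative satisfies \eqref{elliptic} for all $\eps$.

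Throughout, $\G^*$ denotes either $\G$ or $\Ginf$. For $T\in\dual$,
\[
\WF_{\G^*}(T)=\bigcap\ \Ell(a)^{\mathrm c},
\]
where the intersection runs over all properly supported operators $a(x,D)$ with slow scale symbol of order $0$ such that $a(x,D)T\in\G^*(\Om)$. In particular $\WF_\G(T)\subseteq\WF_{\Ginf}(T)$.

Let $P=p(x,D)$ be properly supported with regular symbol, and let $\phi\in\Cinfc(\Om)$. The generalized functions ${}^tP(\phi u)$ are all supported in one compact subset of $\Om$. If $\chi\in\Cinfc(\Om)$ equals $1$ near this set, then
\begin{equation}\label{localize}
\phi PT=(\phi p)(x,D)(\chi T)\qquad\text{in }\dualS.
\end{equation}
Here $\phi p$ is represented by a regular net of global symbols, and by a slow net if $p$ is a slow scale symbol.

\subsection{Fourier transform characterization}

\begin{definition}
Let $\Ga$ be a cone and $r\in\Pi$. Two elements of $\dualS$ \emph{agree on $\Ga_r$} if they take the same value on every $u\in\GS(\R^n)$ that has a representative with $\supp u_\eps\subseteq\{\xi\in\Ga:|\xi|\ge r_\eps\}$ for all $\eps$.
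\end{definition}

\begin{theorem}\label{thm_fourier}
Let $T$ be any functional in $\dual$.
\begin{itemize}
\item[(i)] $(x_0,\xi_0)\notin\WF_\G(T)$ if and only if there are $\phi\in\Cinfc(\Om)$ with $\phi(x_0)=1$, a conic neighbourhood $\Ga$ of $\xi_0$, $r\in\Pi$ and $w\in\GS(\R^n)$ such that
\[
\mF(\phi T)=w\quad\text{on }\Ga_r.
\]
\item[(ii)] $(x_0,\xi_0)\notin\WF_{\Ginf}(T)$ if and only if there are such $\phi$, $\Ga$ and $r$ with
\[
\mF(\phi T)=0\quad\text{on }\Ga_r.
\]
\end{itemize}
\end{theorem}

We refer to the conditions on the right-hand sides as the \emph{high frequency conditions} for $\G$ and for $\Ginf$. The theorem is the case $P=I$ of the following proposition.

\begin{proposition}\label{prop_both}
Let $T\in\dual$, and let $P=p(x,D)$ be properly supported with regular symbol of order $m$.
\begin{itemize}
\item[(i)] If $(x_0,\xi_0)\notin\WF_{\G^*}(T)$, then $PT$ satisfies the high frequency condition for $\G^*$ at $(x_0,\xi_0)$.
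\item[(ii)] If $p$ is a slow scale symbol, $(x_0,\xi_0)\in\Ell(p)$, and $PT$ satisfies the high frequency condition for $\G^*$ at $(x_0,\xi_0)$, then $(x_0,\xi_0)\notin\WF_{\G^*}(T)$.
\end{itemize}
\end{proposition}

\begin{proof}
Recall that $\mF(q(D)S)=q\,\mF S$ for Fourier multipliers $q$ and $S\in\dualS$.

$(i)$ Take $A=a(x,D)$ as in the definition of the wave front set, with $AT\in\G^*(\Om)$ and $(x_0,\xi_0)\in\Ell(a)$. Choose $\psi\in\Cinfc(\Om)$ equal to $1$ near $x_0$. Then $\psi a$ is a slow net in $S^0$ that is elliptic on a conic neighbourhood $U\times\Ga$ of $(x_0,\xi_0)$, with $U\subseteq\Om$. Choose $\phi\in\Cinfc(U)$ with $\phi(x_0)=1$. Choose $\chi$ such that \eqref{localize} holds both for $(P,\phi)$ and for $(A,\psi)$, and put $S=\chi T$. Then
\[
(\psi a)(x,D)S=\psi AT,
\]
which lies in $\GS(\R^n)$ if $\G^*=\G$ and in $\GSinf(\R^n)$ if $\G^*=\Ginf$.

Let $q(\xi)\in S^0$ be supported in a closed subcone of $\Ga$ and equal to $1$ for $|\xi|\ge1$ in a conic neighbourhood $\Ga'$ of $\xi_0$. Apply Proposition \ref{prop_divide} with $d=\phi p$. For some $r\in\Pi$, the functional $\theta_rq\,\mF(\phi PT)$ belongs to $\GS(\R^n)$ in the first case and vanishes in the second. It agrees with $\mF(\phi PT)$ on $\Ga'_{2r}$, which proves the assertion.

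$(ii)$ Suppose that $\mF(\phi PT)=w$ on $\Ga_r$, with $w=0$ if $\G^*=\Ginf$. Let $q(\xi)\in S^{-m}$ be supported in $\Ga$ and equal to $\lara{\xi}^{-m}$ for $|\xi|\ge1$ in a smaller conic neighbourhood of $\xi_0$. The family $q_\eps=\theta(\cdot/r_\eps)q$ is bounded in $S^{-m}$, and
\[
q_\eps\,\mF(\phi PT)=q_\eps w.
\]
Take $\chi$ as in \eqref{localize} and equal to $1$ on $\supp\phi$. Let $A$ be the operator with symbol
\[
a_\eps=\phi\cdot\bigl(q_\eps\sharp(\phi p_\eps)\sharp\chi\bigr).
\]
Its kernel is supported in $\supp\phi\times\supp\chi$, so it is properly supported.

Let $\omega\in\Pi$ control the seminorms of $p$ over $\supp\phi$. By \eqref{calculus}, each seminorm of $a_\eps$ in $S^0$, and each seminorm of $a_\eps-\phi^2q_\eps p_\eps$ in $S^{-1}$, is at most a constant times $\omega_\eps$ for all $\eps\in(0,1]$. Thus $a$ is a slow scale symbol of order $0$. Let $\rho,s$ be the nets in \eqref{elliptic} for $p$. In a conic neighbourhood of $(x_0,\xi_0)$ we have
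\[
|a_\eps(x,\xi)|\ge\frac1{2s_\eps}-\frac{C\omega_\eps}{\lara{\xi}}\ge\frac1{4s_\eps}\qquad\text{if }|\xi|\ge\max(2r_\eps,\rho_\eps,4Cs_\eps\omega_\eps).
\]
Hence $(x_0,\xi_0)\in\Ell(a)$. Finally, by \eqref{localize},
\[
AT=\phi\,q_\eps(D)(\phi PT)=\phi\,\mF^{-1}(q_\eps w).
\]
This belongs to $\G(\Om)$, and it is zero if $w=0$.
\end{proof}

Taking for $P$ a multiplication operator, we obtain the following consequence.

\begin{corollary}\label{cor_local}
Let $T\in\dual$ and $\phi\in\Cinfc(\Om)$ with $\phi(x_0)\ne0$. Then $(x_0,\xi_0)\in\WF_{\G^*}(T)$ if and only if $(x_0,\xi_0)\in\WF_{\G^*}(\phi T)$.
\end{corollary}

\subsection{The criterion without a frequency cut-off}

Let $\G_{\Sch,0}(\Ga)$ be the set of $u\in\Gt(\R^n)$ with a representative such that, for every $l$, there is $N$ with $\sup_{\xi\in\Ga}\lara{\xi}^l|u_\eps(\xi)|=O(\eps^{-N})$. Let $\Ginf_{\Sch,0}(\Ga)$ be the subset for which $N$ can be chosen independently of $l$. We say that $T$ satisfies $(\mathrm F_{\G^*})$ at $(x_0,\xi_0)$ if
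\[
\mF(\phi T)\in\G^*_{\Sch,0}(\Ga)
\]
for some $\phi\in\Cinfc(\Om)$ with $\phi(x_0)=1$ and some conic neighbourhood $\Ga$ of $\xi_0$. The main theorem of \cite{G06}, Theorem 3.13 there, states that a basic functional $T$ satisfies $(\mathrm F_{\G^*})$ at $(x_0,\xi_0)$ if and only if $(x_0,\xi_0)\notin\WF_{\G^*}(T)$. We first determine what this condition means in general.

\begin{proposition}\label{prop_F}
A functional $T\in\dual$ satisfies $(\mathrm F_{\G^*})$ at $(x_0,\xi_0)$ if and only if $(x_0,\xi_0)\notin\WF_{\G^*}(T)$ and $T$ is basic near $x_0$.
\end{proposition}

\begin{proof}
If $\mF(\phi T)$ is a tempered generalized function $[(g_\eps)_\eps]$, then $\phi T$ is defined by the net $u\mapsto\int g_\eps\,\mF^{-1}u\,d\xi$ and is therefore basic. If $(\mathrm F_{\G^*})$ holds for $T$ with the cut-off $\phi$, it also holds for $\phi T$, with any cut-off equal to $1$ on $\supp\phi$. Garetto's theorem and Corollary \ref{cor_local} then give $(x_0,\xi_0)\notin\WF_{\G^*}(T)$.

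Conversely, let $\phi_1T$ be basic with $\phi_1(x_0)=1$, and let $(x_0,\xi_0)\notin\WF_{\G^*}(T)$. By Corollary \ref{cor_local} and Garetto's theorem, $\phi_1T$ satisfies $(\mathrm F_{\G^*})$ with some cut-off $\phi$. Hence $T$ satisfies it with the cut-off $\phi\phi_1$.
\end{proof}

\begin{theorem}\label{thm_indep}
For every nonempty open set $\Om\subseteq\R^n$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] Every functional in $\dual$ is basic.
\item[(ii)] Every $T\in\dual$ satisfies $(\mathrm F_\G)$ exactly at the points outside $\WF_\G(T)$.
\item[(iii)] Every $T\in\dual$ satisfies $(\mathrm F_{\Ginf})$ exactly at the points outside $\WF_{\Ginf}(T)$.
\end{itemize}
They are true under $\OCA+\MA$ and false under $\CH$. Consequently, if ZFC is consistent, they can be neither proved nor refuted in ZFC.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_F}, (i) implies (ii) and (iii). Suppose that (i) fails. Then $\phi T$ is not basic for some $T\in\dual$ and some $\phi\in\Cinfc(\Om)$. Fix $\xi_0\neq0$ and a narrow open cone $\Ga$ around it. Write $1=q_+(\xi)+q_-(\xi)$, where $q_\pm\in S^0$ vanishes on $(\pm\Ga)\cap\{|\xi|\ge1\}$. Let $\psi\in\Cinfc(\Om)$ equal $1$ on $\supp\phi$, and put
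\[
T_\pm=\psi\,q_\pm(D)(\phi T)\in\dual.
\]
Since $T_++T_-=\phi T$, one of the two summands is not basic. By symmetry we may assume that $T_+$ is not basic near some point $x_0$.

Take $a(\xi)\in S^0$ supported in $\Ga\cap\{|\xi|\ge1\}$ and equal to $1$ for $|\xi|\ge2$ in a smaller conic neighbourhood of $\xi_0$. Then $a(D)S=0$ for $S=q_+(D)(\phi T)$. Let $\phi'\in\Cinfc(\Om)$ with $\phi'(x_0)=1$. Proposition \ref{prop_divide}(ii), with $d=\phi'\psi$, shows that $\mF(\phi'T_+)=0$ on $\Ga'_r$ for some conic neighbourhood $\Ga'$ of $\xi_0$ and some $r\in\Pi$. By Theorem \ref{thm_fourier}, $(x_0,\xi_0)$ lies in neither wave front set of $T_+$. By Proposition \ref{prop_F}, neither $(\mathrm F_\G)$ nor $(\mathrm F_{\Ginf})$ holds there. So (ii) and (iii) both fail.

The remaining assertions follow from Theorem \ref{thm_basic} and Proposition \ref{prop_T0}.
\end{proof}

Under $\CH$ the failure can occur at every point simultaneously. Recall that $\singsupp_\G T$ is the complement of the set of points near which $T$ is given by a generalized function.

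\begin{proposition}\label{prop_worst}
Assume $\CH$. The functional $T_0$ of \eqref{T0} satisfies
\[
\WF_\G(T_0)=\WF_{\Ginf}(T_0)=\emptyset,\qquad\singsupp_\G T_0=\Om,
\]
and $\mF(\phi T_0)\notin\Gt(\R^n)$ for every nonzero $\phi\in\Cinfc(\Om)$.
\end{proposition}

\begin{proof}
The last two assertions hold because $T_0$ is nowhere basic. For the first, fix $\phi\in\Cinfc(\Om)$. Put
\[
w_{\eps_\nu}=\sum_{j=1}^\nu|\mF(\phi g_j)|^2,
\]
and $w_\eps=0$ for all other $\eps$. By the choice of $\eps_\nu$, this net is slow in $\Sch(\R^n)$. Lemma \ref{lem_kill} gives $r\in\Pi$ such that $\sup_{|\xi|\ge2r_\eps}w_\eps(\xi)$ is negligible.

Let $(u_\eps)_\eps$ be a moderate net in $\Sch(\R^n)$ supported in $\{|\xi|\ge2r_\eps\}$. The vector $v_\nu$ associated with $\phi\mF u$ in \eqref{T0} has the entries $\int\mF(\phi g_j)u_{\eps_\nu}\,d\xi$. Hence
\[
|v_\nu|\le\|u_{\eps_\nu}\|_{L^1}\sup_{|\xi|\ge2r_{\eps_\nu}}w_{\eps_\nu}(\xi)^{1/2},
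\]
which is negligible along $(\eps_\nu)$. By Lemma \ref{lem_CH}(i), $\mF(\phi T_0)(u)=0$. Now apply Theorem \ref{thm_fourier}(ii).
\end{proof}

\begin{remark}
For basic $T$, the projection of $\WF_\G(T)$ onto $\Om$ equals $\singsupp_\G T$ \cite[Proposition 3.5]{G06}, and $\Delta T=0$ implies $T\in\Ginf(\Om)$ \cite[Theorem 2.12]{G06}. By Theorem \ref{thm_basic}, both statements hold for all functionals under $\OCA+\MA$. Under $\CH$ the functional $T_0$ violates the first, and for $n\ge2$ also the second. Thus, for $n\ge2$, Weyl's lemma in $\dual$ is independent of ZFC as well.
\end{remark}

\section{Noncharacteristic regularity for arbitrary functionals}
\label{sec_nonchar}

In contrast with Theorem \ref{thm_indep}, the basic structure can be removed from \cite[Theorem 4.1]{G06} without any additional axiom. The new content is the first inclusion below; the argument given in \cite{G06} for the second one does not use that $T$ is basic.

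\begin{theorem}\label{thm_nonchar}
Let $P=p(x,D)$ be a properly supported pseudodifferential operator with slow scale symbol, and let $T$ be any functional in $\dual$. Then
\[
\WF_\G(PT)\subseteq\WF_\G(T)\subseteq\WF_\G(PT)\cup\Ell(p)^{\mathrm c}
\]
and
\[
\WF_{\Ginf}(PT)\subseteq\WF_{\Ginf}(T)\subseteq\WF_{\Ginf}(PT)\cup\Ell(p)^{\mathrm c}.
\]
The first inclusion in each line holds more generally for regular symbols $p$.
\end{theorem}

\begin{proof}
Let $(x_0,\xi_0)\notin\WF_{\G^*}(T)$. By Proposition \ref{prop_both}(i), $PT$ satisfies the high frequency condition at this point. So $(x_0,\xi_0)\notin\WF_{\G^*}(PT)$ by Theorem \ref{thm_fourier}.

Now let $(x_0,\xi_0)\in\Ell(p)\setminus\WF_{\G^*}(PT)$. By Theorem \ref{thm_fourier}, $PT$ satisfies the high frequency condition at this point. So $(x_0,\xi_0)\notin\WF_{\G^*}(T)$ by Proposition \ref{prop_both}(ii).
\end{proof}

\begin{remark}
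For basic $T$, the inclusion $\WF_\G(PT)\subseteq\WF_\G(T)$ holds for all properly supported operators with moderate symbols \cite[Corollary 3.9]{G06}. Under $\OCA+\MA$ it therefore holds for all such $P$ and all $T$. In ZFC alone, however, the regularity of $p$ in Theorem \ref{thm_nonchar} cannot be dropped.

To see this, assume $\CH$, fix $\xi_0\ne0$, and let $P$ be multiplication by $[(e^{ix\xi_0/\eps})_\eps]$. Suppose that $(x_0,\xi_0)\notin\WF_\G(PT_0)$, and take $\phi,\Ga,r,w$ from Theorem \ref{thm_fourier}(i). Choose $i$ such that $\phi\neq0$ on $\overline{U_i}$. For a slow net $(u_\eps)_\eps$ in $\D_{\overline{U_i}}(\Om)$ put
\[
v_\eps(\xi)=\mF^{-1}(u_\eps/\phi)(\xi-\xi_0/\eps).
\]
Cutting $v_\eps$ off to a ball of radius $c/\eps$ about $\xi_0/\eps$ changes it by a negligible net. For small $c>0$ and small $\eps$, this ball lies in $\{\xi\in\Ga:|\xi|\ge r_\eps\}$. Hence
\[
T_0u=\mF(\phi PT_0)(v)=\Bigl[\Bigl(\int w_\eps v_\eps\,d\xi\Bigr)_\eps\Bigr],
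\]
which contradicts Proposition \ref{prop_T0}. Thus $\Om\times\{\xi_0\}\subseteq\WF_\G(PT_0)$, although $\WF_\G(T_0)=\emptyset$.
\end{remark}

\end{document}
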